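\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{notation}{Notation}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\begin{document}

\title{Laurent Polynomials and the Automorphism Group of the Finston--Maubach Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short elementary proof is given of the theorem of Finston and Maubach on the
automorphism groups of certain factorial affine threefolds and the failure of
cancellation for them. One degree count for Laurent polynomials replaces both
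the Makar-Limanov invariant and the theory of automorphisms of
quasihomogeneous surfaces.
\end{abstract}

\section{Introduction}

The generalized cancellation problem is to decide whether a complex affine
variety $X$ can be recovered from its cylinder $X\times\C$. A curve can
\cite{AHE}, while Danielewski \cite{D} found surfaces which cannot. His
surfaces are not factorial. Finston and Maubach \cite{FM} obtained factorial
counterexamples in dimension three from principal $G_a$ bundles over a
punctured Brieskorn surface, and computed their automorphism groups. Our
purpose is to give a simpler proof of their result, which reads as follows.

\begin{example}[Finston--Maubach]\label{main}
Fix pairwise relatively prime positive integers $a,b,c$ with
$\frac1a+\frac1b+\frac1c<1$. For $m,n\geq1$ put
\[
R=\C[X,Y,Z]/(X^a+Y^b+Z^c)=\C[x,y,z],
\]
\[
A_{n,m}=R[U,V]/(x^mU-y^nV-1)=R[u,v].
\]
Then
\begin{enumerate}
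\item $X_{n,m}=\Spec A_{n,m}$ is a smooth factorial threefold;
\item $\Aut_{\C}A_{n,m}\cong\C^*\ltimes(R,+)$;
\item all the cylinders $X_{n,m}\times\C$ are isomorphic;
\item $X_{n,m}\cong X_{n',m'}$ only if $(n,m)=(n',m')$.
\end{enumerate}
\end{example}

The substance lies in assertions 2 and 4, for which the earlier arguments
solve three separate problems. The first is to show that isomorphisms preserve
$R$. In \cite{FM}, and in Maubach's more general treatment \cite{Mau}, this is
done with the Makar-Limanov invariant; Dubouloz and Finston \cite{DF} observe
that logarithmic Kodaira dimension can be used instead. The second is to show
that $\Aut_{\C}R=\C^*$. In \cite{FM} this is deduced from quoted theorems on
$\C^*$ fibrations of surfaces. It also follows from the work of Arzhantsev and
Gaifullin \cite{AG}, which rests on the uniqueness of the maximal torus acting
on a rigid variety. The third is to find the isomorphisms over $R$, which in
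\cite{FM,Mau} requires classifying the locally nilpotent derivations of
$A_{n,m}$ and solving a differential equation.

Our observation is that the first two problems are settled by a single lemma:
relatively prime \emph{Laurent} polynomials satisfying $f^a+g^b+h^c=0$ are
monomials. Applied along the $G_a$ orbits, it shows that the images of $x,y,z$
under an isomorphism lie in $R$. Applied along the $\C^*$ orbits, it shows that
they are homogeneous, and then they can be read off from their degrees. The
third problem is a comparison of coefficients. Beyond basic algebra the only
result we quote is Nagata's criterion, and it is needed only for factoriality.

The ingredients have precedents. The polynomial case of the lemma is due to
Halphen (see \cite{FZ,KZ}), and the Laurent case can also be derived from the
Mason--Stothers theorem. We prove it by the usual Wronskian argument \cite{Sn},
arranged as in \cite[Theorem 9.7]{Fr} and \cite[Proposition 3.1]{GP}, with the
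degree replaced by the width of a Laurent polynomial. The comparison of
coefficients is an explicit form of the classification of
$\mathbb{A}^1$ bundles by \v{C}ech cocycles, here $x^{-m}y^{-n}$, as in
\cite{DFM} and \cite[Section 1.1]{DF}. The cylinders are identified by
Danielewski's fiber product, as they are in \cite{FM}.

Assertion 1 is Proposition \ref{ufd}, assertions 2 and 4 are Theorem
\ref{aut}, and assertion 3 is Example \ref{cyl}. The hypotheses on $a,b,c$
remain in force throughout; they imply $a,b,c\geq2$.

\section{The Fermat Equation and the Coordinate Rings}

Let $k$ be a field of characteristic $0$. The \emph{width} $w(p)$ of a nonzero
$p\in k[t,t^{-1}]$ is its highest exponent minus its lowest exponent. Thus
$w(pq)=w(p)+w(q)$, and the elements of width $0$ are the monomials
$\kappa t^d$ with $\kappa\in k^*$, that is, the units.

\begin{lemma}\label{laurent}
Let $f,g,h\in k[t,t^{-1}]$ be nonzero, with $f,g$ relatively prime and
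$f^a+g^b+h^c=0$. Then $f,g,h$ are monomials.
\end{lemma}

\begin{proof}
By the equation, $f,g,h$ are pairwise relatively prime. Put
$N=w(f)+w(g)+w(h)$ and $W=af'g-bfg'$. We claim that $c\,w(h)\leq N$.

If $W=0$ then $(f^a/g^b)'=0$, so $f^a,g^b,h^c$ are scalar multiples of one
another. Being relatively prime they are units, and the claim holds. Suppose
$W\neq0$. Since $f^a+g^b=-h^c$, the identity
\[
f^{a-1}W=g\,(f^a+g^b)'-bg'\,(f^a+g^b)
\]
shows that $h^{c-1}$ divides $f^{a-1}W$, hence $W$. All exponents of $tW$ lie
between the lowest and highest exponents of $fg$. Therefore
$(c-1)w(h)\leq w(W)\leq w(f)+w(g)$, which is the claim.

By symmetry $a\,w(f)\leq N$ and $b\,w(g)\leq N$ as well. Hence
$N\leq(\frac1a+\frac1b+\frac1c)N$, and $N=0$.
\end{proof}

\begin{corollary}\label{key}
Let $B$ be a $\C$-domain, and let $f,g,h\in B$ be nonzero elements with
$f^a+g^b+h^c=0$ and $fB+gB=B$.
\begin{enumerate}
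\item[(i)] If $B$ is $\Z$-graded, then $f,g,h$ are homogeneous.
\item[(ii)] If $B=C[t]$ is a polynomial ring over a subring $C$, then
$f,g,h\in C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Note that $f,g$ generate the unit ideal in any ring in which $B$ is embedded.
For (i), let $k$ be the quotient field of $B$, embed $B$ in $k[t,t^{-1}]$ by
sending each homogeneous $p$ of degree $d$ to $pt^d$, and apply the lemma. For
(ii), let $k$ be the quotient field of $C$. By the lemma $f,g,h$ are monomials
in $t$. Since $B=C[t-1]$ they are also monomials in $t-1$, so they have degree
$0$.
\end{proof}

\begin{notation}
Write $A=A_{n,m}=R[u,v]$ and $A'=A_{n',m'}=R[u',v']$. Localizations are denoted
by subscripts, as in $R_x=R[1/x]$. Grade $R$ and $A$ by
\[
\deg(x,y,z,u,v)=(bc,\ ac,\ ab,\ -mbc,\ -nac).
\]
Since $\gcd(bc,ac,ab)=1$, we may fix integers $e_1,e_2,e_3$ with
\begin{equation}\label{bezout}
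e_1bc+e_2ac+e_3ab=1.
\end{equation}
\end{notation}

The binomials $Y^b+Z^c$, $X^a+Z^c$, $X^a+Y^b$ are irreducible, their exponents
being relatively prime. So $R$ is a domain, by Eisenstein's criterion, and
$x,y,z$ are prime elements of it. The grading shows that $R^*=\C^*$.

As $R$ is free over $\C[x,y]$ on $1,z,\dots,z^{c-1}$, the monomials
\begin{equation}\label{basis}
x^iy^jz^l\qquad(i,j\in\Z,\ 0\leq l<c)
\end{equation}
form a $\C$-basis of $R_{xy}$. Those with $j\geq0$ span $R_x$, and those with
$i\geq0$ span $R_y$. In particular $R_x\cap R_y=R$.

The prime $x$ of $R[U,V]$ does not divide $x^mU-y^nV-1$, so it is not a zero
divisor in $A$. The same holds for $y$. Solving the relation for $u$ or for
$v$, we obtain embeddings of $A$ in two polynomial rings:
\begin{equation}\label{charts}
A\subset A_x=R_x[v],\qquad A\subset A_y=R_y[u].
\end{equation}
In particular $A$ is a domain containing $R$.

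\begin{proposition}\label{ufd}
$X_{n,m}$ is a smooth threefold and $A_{n,m}$ is a UFD.
\end{proposition}

\begin{proof}
Since $xA+yA=A$, the two charts (\ref{charts}) cover $X_{n,m}$. They are smooth
of dimension three, because the surface $\Spec R$ is singular only at the
origin.

Nagata's criterion \cite[Theorem 20.2]{Mat} says that a noetherian domain is a
UFD if it becomes one when some prime elements are inverted. We first recover
Samuel's result \cite{Sam} that $R$ is a UFD. By (\ref{bezout}), the exponent
vectors of $s_1=X^a/Z^c$, $s_2=Y^b/Z^c$, $s_3=X^{e_1}Y^{e_2}Z^{e_3}$ have
determinant $1$. Hence
$R_{xyz}=\C[s_1^{\pm1},s_2^{\pm1},s_3^{\pm1}]/(s_1+s_2+1)$ is a localization of
$\C[s_1,s_3]$, and the criterion applies to $R$. As in \cite{FM} it then applies
to $A$, since $A/xA\cong(R/xR)_y[U]$ is a domain and $A_x=R_x[v]$ is a UFD.
\end{proof}

\begin{remark}
\upshape
Although we shall not need it, the equality $ML(A)=R$ of \cite{FM} follows at
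once. Here $ML(A)$ is the intersection of the kernels of all locally nilpotent
derivations $D$ of $A$. Corollary \ref{key}(ii), applied to the images of
$x,y,z$ under $\exp(tD):A\to A[t]$, gives $D(R)=0$. On the other hand, by
(\ref{charts}) the locally nilpotent derivation $y^n\partial_u+x^m\partial_v$
has kernel $R_x\cap R_y=R$. The paper \cite{FM} also computes this invariant
over certain surfaces $X^a+Y^b+Z^c+\lambda=0$ with $\lambda\neq0$. These play
no part in its results on automorphisms and cancellation, and are not
considered here.
\end{remark}

\section{The Automorphism Group}

For $\mu\in\C^*$ and $r\in R$, define automorphisms of $A$ by
\begin{align*}
\sigma_\mu(x,y,z,u,v)&=(\mu^{bc}x,\ \mu^{ac}y,\ \mu^{ab}z,\ \mu^{-mbc}u,\ \mu^{-nac}v),\\
\tau_r(x,y,z,u,v)&=(x,\ y,\ z,\ u+ry^n,\ v+rx^m).
\end{align*}
We study an arbitrary isomorphism $A'\to A$, so as to obtain the automorphism
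group and the isomorphism classes together.

\begin{lemma}\label{base}
Every $\C$-algebra isomorphism $\Phi:A'\to A$ agrees on $R$ with some
$\sigma_\mu$.
\end{lemma}

\begin{proof}
Let $f,g,h$ be the images of $x,y,z$. They are nonzero and satisfy
\[
f^a+g^b+h^c=0,\qquad f^{m'}\Phi(u')-g^{n'}\Phi(v')=1.
\]
Corollary \ref{key}(ii), applied in $R_x[v]$ and in $R_y[u]$, gives
$f,g,h\in R_x\cap R_y=R$. The same reasoning applies to $\Phi^{-1}$, so
$\Phi(R)=R$.

By Corollary \ref{key}(i), applied in $A$, the elements $f,g,h$ are
homogeneous. The nonzero homogeneous elements $f^a,g^b,h^c$ of $R$ have sum
zero, so they have the same degree. This degree is divisible by $a$, $b$ and
$c$, so equals $d\cdot abc$ for some integer $d\geq0$. Then $f,g,h$ have degrees
$dbc,dac,dab$. Since they generate $R$, each of $bc,ac,ab$ is a multiple of
$d$. Thus $d=1$.

If $x^iy^jz^l$ has degree $bc$, with $i,j,l\geq0$, then $i\equiv1\pmod a$. So
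$i\geq1$, and the monomial is $x$. Consequently $f=\alpha x$, and likewise
$g=\beta y$ and $h=\gamma z$, with $\alpha,\beta,\gamma\in\C^*$. The equation
becomes $(\alpha^a-\gamma^c)x^a+(\beta^b-\gamma^c)y^b=0$, whence
$\alpha^a=\beta^b=\gamma^c$. For $\mu=\alpha^{e_1}\beta^{e_2}\gamma^{e_3}$ we get
\[
\mu^{bc}=\alpha^{e_1bc+e_2ac+e_3ab}=\alpha,
\]
and likewise $\mu^{ac}=\beta$ and $\mu^{ab}=\gamma$.
\end{proof}

\begin{lemma}\label{fiber}
If $\Phi:A'\to A$ is an $R$-algebra isomorphism, then $(n',m')=(n,m)$ and
$\Phi=\tau_r$ for some $r\in R$.
\end{lemma}

\begin{proof}
Put $\xi=v/x^m$ and $\eta=u/y^n$, so that
\[
A_x=R_x[\xi],\qquad A_y=R_y[\eta],\qquad \eta-\xi=x^{-m}y^{-n},
\]
and define $\xi',\eta'$ similarly for $A'$. Localizing $\Phi$ at $x$ and at $y$
gives isomorphisms of polynomial rings in one variable over the domains $R_x$
and $R_y$. Hence
\[
\Phi(\xi')=\lambda\xi+r,\qquad\Phi(\eta')=\kappa\eta+s,
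\]
with $\lambda\in R_x^*$, $r\in R_x$, $\kappa\in R_y^*$, $s\in R_y$. Subtracting
in $R_{xy}[\xi]$ gives
\[
x^{-m'}y^{-n'}=(\kappa-\lambda)\xi+\kappa x^{-m}y^{-n}+s-r.
\]
So $\kappa=\lambda$. This element and its inverse lie in $R_x\cap R_y=R$, and
therefore $\lambda\in\C^*$. We are left with
\[
x^{-m'}y^{-n'}-\lambda x^{-m}y^{-n}=s-r.
\]
In the basis (\ref{basis}), the left side involves only monomials with $i$ and
$j$ both negative, and the right side involves no such monomial. Both sides
therefore vanish: $(n',m')=(n,m)$, $\lambda=1$, and $r=s\in R_x\cap R_y=R$.
Thus $\Phi(v')=v+rx^m$ and $\Phi(u')=u+ry^n$.
\end{proof}

The two lemmas combine to give the main theorem.

\begin{theorem}\label{aut}
If $\Phi:A_{n',m'}\to A_{n,m}$ is an isomorphism of $\C$-algebras, then
$(n',m')=(n,m)$ and $\Phi=\sigma_\mu\tau_r$ for unique $\mu\in\C^*$ and
$r\in R$. Moreover
\[
\Aut_{\C}A_{n,m}\cong\C^*\ltimes(R,+),
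\]
and this group is not abelian.
\end{theorem}

\begin{proof}
Choose $\mu$ by Lemma \ref{base} and apply Lemma \ref{fiber} to
$\sigma_\mu^{-1}\Phi$. The restriction of $\Phi$ to $R$ determines $\mu$, by
(\ref{bezout}), and then $\tau_r(v)$ determines $r$. The group structure follows
from the identities
\[
\sigma_\mu\sigma_\nu=\sigma_{\mu\nu},\qquad
\tau_r\tau_s=\tau_{r+s},\qquad
\sigma_\mu\tau_r\sigma_\mu^{-1}=\tau_{\mu^{mbc+nac}\sigma_\mu(r)},
\]
which are checked on the generators $x,y,z,u,v$.
\end{proof}

\section{Examples}

\begin{example}\label{cyl}
For all positive integers $m,n,m',n'$ there is an isomorphism of polynomial
rings $A_{n,m}[T]\cong A_{n',m'}[T]$. Thus the smooth factorial threefolds
$X_{n,m}$, which are pairwise nonisomorphic by Theorem \ref{aut}, all have the
same cylinder.
\end{example}

\begin{proof}
We write Danielewski's fiber product in coordinates. Since $x,y$ generate the
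unit ideal of $A$, so do $x^{m'},y^{n'}$. Choose $p,q\in A$ with
$x^{m'}p-y^{n'}q=1$. The linear substitution
\[
S=x^{m'}U-y^{n'}V,\qquad T=-qU+pV
\]
has determinant $1$, so $A[U,V]=A[S,T]$ and
\[
A\otimes_RA'=A[U,V]/(S-1)\cong A[T].
\]
Exchanging $A$ and $A'$ gives $A\otimes_RA'\cong A'[T]$.
\end{proof}

\end{document}
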